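\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[bookmarksnumbered]{hyperref}

\title{Single site factors of Gibbs measures without cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\e}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Piraino says that Gibbs measures with Bowen, Walters or H\"older potentials stay in their class under single site factor maps that mix in the fibers. Its proof applies Birkhoff's contraction theorem to an inductively constructed sequence of cones. We give a short, self-contained proof of the full theorem and of its corollary for $g$-measures. It uses only the Gibbs inequality, a Doeblin-type estimate for finite averages along the fibers, and the Arzel\`a--Ascoli theorem.
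\end{abstract}

\section{Introduction}

When a Markov chain is observed through a map that merges some of its states, the observed process usually has infinite memory. Often it is still described by a regular potential. Results of this kind for Markov measures go back to Harris \cite{Harris}, and were extended to chains with forbidden transitions, under conditions on the fibers, in \cite{CU03} and \cite{Yoo}. The same question for Gibbs measures has been studied in many papers (\cite{CU11}, \cite{PK}, \cite{Kempton}, \cite{Verbitskiy}, \cite{JOP}, \cite{Pir18}). Piraino \cite{Pir19} proved that three standard classes of potentials are preserved. Our aim is an elementary proof of that theorem.

Throughout, $X=\Sigma_A^+$ is a topologically mixing one-sided shift of finite type, given by a $0$--$1$ matrix $A$ on a finite alphabet $\Sigma$, and $\sigma$ is the shift. A map $\pi$ from $\Sigma$ to another alphabet acts letter by letter on words and sequences. This gives a \emph{single site factor map} $\pi:X\to Y:=\pi(X)$. All words are understood to be admissible, and $[u]$ is the cylinder of sequences beginning with $u$. A \emph{lift} of a word or point of $Y$ is a word or point of $X$ that $\pi$ maps to it.

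\begin{definition}
For a real function $\varphi$ on $X$ or $Y$, put $S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ\sigma^i$, and let $\var_k\varphi$ be the supremum of $|\varphi(x)-\varphi(x')|$ over pairs that agree in their first $k$ letters. A continuous $\varphi$ is called
\begin{itemize}
\item \emph{Bowen} if $\sup_{n\ge1}\var_nS_n\varphi<\infty$;
\item \emph{Walters} if $\sup_{n\ge1}\var_{n+k}S_n\varphi\to0$ as $k\to\infty$;
\item \emph{H\"older} if $\var_k\varphi=O(\theta^k)$ for some $0<\theta<1$.
\end{itemize}
\end{definition}

Each class contains the next. An invariant probability measure $\mu$ is a \emph{Gibbs measure} for a continuous $\varphi$ if there are constants $C$ and $P$ with
\begin{equation}\label{gibbs}
C^{-1}\le\frac{\mu[x_0\cdots x_{n-1}]}{e^{S_n\varphi(x)-nP}}\le C\qquad\text{for all $x$ and all $n\ge1$.}
\end{equation}
This forces $\var_nS_n\varphi\le2\log C$, so $\varphi$ is then automatically Bowen. Write $L_\varphi f(x)=\sum_{\sigma z=x}e^{\varphi(z)}f(z)$. A positive continuous $g$ is a \emph{$g$-function} if $L_{\log g}1=1$. A \emph{$g$-measure} for it is a probability measure $\mu$ with $\int L_{\log g}f\,d\mu=\int f\,d\mu$ for all continuous $f$; such a measure is invariant. The hypothesis on $\pi$ is due to Yoo \cite{Yoo}.

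\begin{definition}\label{mixing}
The map $\pi$ is \emph{fiber-wise sub-positive mixing} if the following holds for some $N$. Whenever $u_0\cdots u_N$ and $w_0\cdots w_N$ are lifts of the same word, that word also has a lift beginning with $u_0$ and ending with $w_N$.
\end{definition}

\begin{remark}
Under this condition, two words of $Y$ that overlap in $N+1$ letters merge into a word of $Y$. So $Y$ is also a mixing shift of finite type. On such a shift a Bowen potential has exactly one Gibbs measure, which is its unique equilibrium state (\cite{Bowen}, \cite{Walters}). This justifies the words ``the Gibbs measure'' below, and is not otherwise used.
\end{remark}

\begin{theorem}[Piraino \cite{Pir19}]\label{main}
Let $\pi:X\to Y$ be fiber-wise sub-positive mixing, and let $\mu$ be the Gibbs measure of a Bowen potential $\varphi$ on $X$. Then $\pi_*\mu$ is the Gibbs measure of a Bowen potential $\psi$ on $Y$. If $\varphi$ is Walters then so is $\psi$, and if $\varphi$ is H\"older then so is $\psi$.
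\end{theorem}

\begin{corollary}[Piraino \cite{Pir19}]\label{cor}
Let $\pi$ be as above and let $\mu$ be a $g$-measure on $X$ with $\log g$ Bowen, Walters or H\"older. Then $\pi_*\mu$ is a $g$-measure for a $g$-function whose logarithm lies in the same class.
\end{corollary}

These results answered a question from \cite{Verbitskiy}. The proof in \cite{Pir19} is the only one we know in this generality. It starts from an eigenmeasure of $L_\varphi$, builds by induction a sequence of metrics and cones adapted to $\varphi$, bounds projective diameters, and applies Birkhoff's contraction theorem. For the H\"older case it refers to the cone argument of \cite{Pir18}. We need none of these ingredients. Our model is the following classical argument.

\begin{example}
Let $\mu$ be the Markov measure of a strictly positive stochastic matrix $Q$. Condition on $\pi x=y$ and on $x_{n+1}=j$. The probability that $x_n=i$ is then proportional to $\alpha_n(i)Q_{ij}$, where $\alpha_n(i)$ does not depend on $j$. Changing $j$ multiplies this probability by at least $c=(\min Q/\max Q)^2$. Hence, for a function $f$ of $x_0$, the oscillation in $j$ of the conditional mean of $f$ given $\pi x=y$ and $x_n=j$ shrinks by the factor $1-c$ each time $n$ increases by one.
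\end{example}

For a general potential the same inequality holds with an error term, which is a variation of the previous conditional mean. That mean is a continuous function, so the error disappears if we wait long enough before comparing again. This gives the Bowen case. The Walters case then follows by compactness, and the H\"older case by using the inequality a second time.

The tools have a long history. Averaging operators like ours were studied by Fan and Pollicott \cite{FP}. Expressing the new potential as an integral over a fiber is the approach of Verbitskiy \cite{Verbitskiy}, continued in \cite{JOP} and, for Markov measures with mixing fibers, in \cite{BV}. That uniformly comparable boundary conditions force uniqueness is a principle of one-dimensional statistical mechanics \cite{BLP}. The H\"older estimate is of Doeblin--Fortet type \cite{DF}, and we close it with a weighted sum of two seminorms, in the manner of \cite{HM}. For related contraction results on quotients of Ruelle operators with H\"older potentials, see \cite{SVZ}. What we add is an arrangement of these ideas that proves all of Theorem \ref{main} directly.

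\section{Fiber averages and the uniqueness regimes}

Fix $\varphi$, $\mu$ and $\pi$ as in Theorem \ref{main}, and $N$ as in Definition \ref{mixing}. Subtracting a constant from $\varphi$, we assume $P=0$. Put $\bar\mu=\pi_*\mu$. We write $s\asymp t$ if $D^{-1}t\le s\le Dt$ for a constant $D$ independent of the points, words and lengths involved.

For $x\in X$ and $n\ge0$ let
\[
T_n(x)=\{z\in X:\ \pi z=\pi x,\ \sigma^nz=\sigma^nx\},\qquad Z_n(x)=\sum_{z\in T_n(x)}e^{S_n\varphi(z)}.
\]
Let $p_n^x$ be the probability measure giving mass $e^{S_n\varphi(z)}/Z_n(x)$ to each $z\in T_n(x)$, and put
\[
E_nf(x)=\int f\,dp_n^x,\qquad f\in C(X).
\]
The points of $T_n(x)$ have the form $u\,\sigma^nx$, where $u$ runs over a list of words that depends only on $x_0\cdots x_n$. Hence $E_nf$ is continuous. For each $n$ the sets $T_n(z)$ partition $X$. If $m\ge n$, then $T_m(x)$ is a union of such sets, and $S_m\varphi-S_n\varphi$ is constant on each of them. Therefore
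\begin{equation}\label{tower}
E_mE_n=E_m\qquad(m\ge n).
\end{equation}

\begin{lemma}\label{compare}
There is a constant $0<c<1$ such that the following hold for all $n>N$, $x\in X$ and $y=\pi x$.
\begin{enumerate}
\item $Z_n(x)\asymp\bar\mu[y_0\cdots y_n]$.
\item If $\pi x'\in[y_0\cdots y_n]$, then $p_n^x[v]\ge c\,p_n^{x'}[v]$ for all words $v$ of length $n-N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that for every word $v$ of length $n-N$,
\begin{equation}\label{key}
\sum_{z\in T_n(x)\cap[v]}e^{S_n\varphi(z)}\ \asymp\ \mu\big([v]\cap\pi^{-1}[y_0\cdots y_n]\big).
\end{equation}
The right side is the sum of $\mu[w]$ over the lifts $w$ of $y_0\cdots y_n$ that begin with $v$. So each side is a sum of at most $|\Sigma|^{N+1}$ terms. Every term is $\asymp\mu[v]$, by \eqref{gibbs} and the boundedness of $\varphi$. It remains to see that the two sums are nonempty together. A point $z$ on the left gives the word $w=z_0\cdots z_n$ on the right. Conversely, given $w$, Definition \ref{mixing} provides a lift $t$ of $y_{n-N}\cdots y_n$ from $w_{n-N}$ to $x_n$, and then $v\,t\,\sigma^{n+1}x\in T_n(x)\cap[v]$.

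Summing \eqref{key} over $v$ gives (1). Dividing \eqref{key} by (1) shows that $p_n^x[v]$ is comparable to a quantity depending only on $v$ and $y_0\cdots y_n$. This gives (2).
\end{proof}

Let $\osc_nf$ be the largest value of $\max_Bf-\min_Bf$ among the sets $B=\pi^{-1}[y_0\cdots y_n]$, $y\in Y$.

\begin{lemma}\label{doeblin}
Let $p$ and $p'$ be probability measures carried by the same set $B=\pi^{-1}[y_0\cdots y_n]$. Suppose that $0\le\kappa\le1$ and that $p[v]\ge\kappa\,p'[v]$ for all words $v$ of length $k$. Then for $f\in C(X)$,
\[
\int f\,dp-\int f\,dp'\le(1-\kappa)\osc_nf+\var_kf.
\]
\end{lemma}

\begin{proof}
Put $q=\max_Bf-f$, so that $0\le q\le\osc_nf$ on $B$. Summing over the cylinders of length $k$ that meet $B$,
\[
\int q\,dp\ \ge\ \sum_vp[v]\min_{[v]\cap B}q\ \ge\ \kappa\sum_vp'[v]\min_{[v]\cap B}q\ \ge\ \kappa\int q\,dp'-\var_kf.
\]
Hence $\int f\,dp-\int f\,dp'=\int q\,dp'-\int q\,dp\le(1-\kappa)\int q\,dp'+\var_kf$.
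\end{proof}

\begin{lemma}\label{limit}
Let $f\in C(X)$.
\begin{enumerate}
\item There is $\bar f\in C(Y)$ such that $E_nf\to\bar f\circ\pi$ uniformly. For all $n$ and $y$,
\begin{equation}\label{between}
\min_{\pi^{-1}(y)}E_nf\le\bar f(y)\le\max_{\pi^{-1}(y)}E_nf.
\end{equation}
\item If $\varphi$ and $f$ are H\"older, then $\bar f$ is H\"older.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f_n=E_nf$ and $\e_n=\osc_nf_n\le2\|f\|_\infty$. By \eqref{tower}, $f_m(x)=\int f_n\,dp_m^x$ for $m\ge n$.

(1) Lemmas \ref{compare}(2) and \ref{doeblin}, applied to the measures $p_m^x$ and the function $f_n$, give
\begin{equation}\label{first}
\e_m\le(1-c)\,\e_n+\var_{m-N}f_n\qquad(m>n+N).
\end{equation}
Let $m\to\infty$. Since $f_n$ is continuous, we get $\limsup_m\e_m\le(1-c)\e_n$. Now let $n\to\infty$ to conclude that $\e_n\to0$.

For $m\ge n$, the value $f_m(x)$ is an average of $f_n$ over the fiber through $x$. So $\|f_m-f_n\|_\infty\le\e_n$, and $f_m$ converges uniformly to a function $f_\infty$. On each fiber, $f_\infty$ lies between the extreme values of $f_n$, so $\osc_nf_\infty\le\e_n$. Thus $f_\infty=\bar f\circ\pi$, where $\bar f$ satisfies \eqref{between} and $\var_{n+1}\bar f\le\e_n\to0$.

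(2) Choose $0<\theta<1$ so that $\var_k\varphi$ and $\var_kf$ are $O(\theta^k)$. Summing a geometric series gives $K>0$ with $2\var_kS_m\varphi\le K\theta^{k-m}$ for all $k>m$. Let $n\le m<k$, and let $x,x'$ agree in their first $k$ letters. The bijection $u\,\sigma^mx\mapsto u\,\sigma^mx'$ from $T_m(x)$ to $T_m(x')$ preserves the first $k$ letters, so it changes $S_m\varphi$ by at most $\var_kS_m\varphi$. Hence Lemma \ref{doeblin} applies to $p_m^x$ and $p_m^{x'}$ with $\kappa=e^{-2\var_kS_m\varphi}\ge1-K\theta^{k-m}$, and gives
\begin{equation}\label{second}
\var_kf_m\le K\theta^{k-m}\e_n+\var_kf_n.
\end{equation}
Put $H_n=\sup_{k>n}\theta^{n-k}\var_kf_n$. Note that $H_0<\infty$, since $f_0=f$. For $\ell>N$, inequalities \eqref{first} and \eqref{second} with $m=n+\ell$ yield
\[
\e_{n+\ell}\le(1-c)\,\e_n+\theta^{\ell-N}H_n,\qquad H_{n+\ell}\le K\e_n+\theta^\ell H_n.
\]
Let $\delta=c/(2K)$, and fix $\ell>N$ with $\theta^{\ell-N}+\delta\theta^\ell\le(1-c/2)\delta$. Then
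\[
\e_{n+\ell}+\delta H_{n+\ell}\le(1-c/2)(\e_n+\delta H_n).
\]
Therefore $\var_{j\ell+1}\bar f\le\e_{j\ell}=O\big((1-c/2)^j\big)$, and $\bar f$ is H\"older.
\end{proof}

The map $f\mapsto\bar f$ is linear, fixes constants, and satisfies $\|\bar f\|_\infty\le\|f\|_\infty$. The value $\bar f(y)$ depends only on the restriction of $f$ to $\pi^{-1}(y)$.

We now define the potential. For a word $a$ of $Y$ of length $n\ge1$, let $F_a\in C(X)$ be given by
\[
F_a(x)=\sum_{u:\ \pi u=a,\ ux\in X}e^{S_n\varphi(ux)}.
\]
Let $x$ be a lift of $y$, and let $a=y_0\cdots y_{n-1}$. Then $T_{n+m}(x)$ consists of the points $uz\in X$ with $\pi u=a$ and $z\in T_m(\sigma^nx)$, so
\begin{equation}\label{ratio}
E_mF_a(\sigma^nx)=\frac{Z_{n+m}(x)}{Z_m(\sigma^nx)}.
\end{equation}
By Lemma \ref{limit} this has a limit as $m\to\infty$, namely
\[
G_n(y):=\ol{F_{y_0\cdots y_{n-1}}}\,(\sigma^ny)=\lim_{m\to\infty}\frac{Z_m(x)}{Z_{m-n}(\sigma^nx)}.
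\]
The first expression shows that $G_n$ is continuous. The second telescopes, and shows that $G_n=\prod_{i=0}^{n-1}G_1\circ\sigma^i$. We take $\psi=\log G_1$. Potentials defined by such ratios of partition functions also appear in \cite{PK} and \cite{Kempton}.

\begin{proposition}\label{bowen}
The function $\psi$ is finite and continuous, and
\begin{equation}\label{newgibbs}
\bar\mu[y_0\cdots y_{n-1}]\asymp e^{S_n\psi(y)}\qquad(y\in Y,\ n\ge1).
\end{equation}
Thus $\bar\mu$ is the Gibbs measure of $\psi$, and $\psi$ is Bowen.
\end{proposition}

\begin{proof}
Fix $y$ and $n\ge1$, and let $a=y_0\cdots y_{n-1}$. Let $z$ be any lift of $\sigma^ny$, and let $x$ be a lift of $y$. Definition \ref{mixing} provides a lift $t$ of $y_n\cdots y_{n+N}$ from $x_n$ to $z_N$. Then $x'=x_0\cdots x_{n-1}\,t\,\sigma^{N+1}z$ is a lift of $y$ with $T_N(\sigma^nx')=T_N(z)$. Since $Z_N\asymp1$, formula \eqref{ratio} and Lemma \ref{compare}(1) give
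\[
E_NF_a(z)=E_NF_a(\sigma^nx')=\frac{Z_{n+N}(x')}{Z_N(\sigma^nx')}\asymp\bar\mu[y_0\cdots y_{n+N}].
\]
As $z$ was arbitrary, \eqref{between} yields $G_n(y)\asymp\bar\mu[y_0\cdots y_{n+N}]$.

Cylinders have positive measure by \eqref{gibbs}, so $G_1>0$. Hence $\psi$ is continuous and bounded, and
\[
e^{S_{n+N+1}\psi(y)}\asymp e^{S_n\psi(y)}=G_n(y)\asymp\bar\mu[y_0\cdots y_{n+N}].
\]
This is \eqref{newgibbs} for lengths greater than $N+1$. For the remaining lengths both sides of \eqref{newgibbs} are $\asymp1$.
\end{proof}

The next statement completes the proof of Theorem \ref{main}.

\begin{theorem}\label{classes}
If $\varphi$ is Walters then $\psi$ is Walters. If $\varphi$ is H\"older then $\psi$ is H\"older.
\end{theorem}

\begin{proof}
Suppose $\varphi$ is Walters, and put $W_k=\sup_n\var_{n+k}S_n\varphi$. Consider the functions $\Phi_a=F_a/\bar\mu[a]$, where $a$ ranges over all words of $Y$. By \eqref{gibbs} we have $0\le\Phi_a\le C$. If $x$ and $x'$ agree in their first $k\ge1$ letters, comparing the sums term by term gives $\Phi_a(x')\ge e^{-W_k}\Phi_a(x)$. So $\var_k\Phi_a\le CW_k$, and the family $\{\Phi_a\}$ is relatively compact in $C(X)$ by the Arzel\`a--Ascoli theorem. Its image under the continuous map $f\mapsto\bar f$ is relatively compact in $C(Y)$, hence equicontinuous.

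For $a=y_0\cdots y_{n-1}$ we have $e^{S_n\psi(y)}=\bar\mu[a]\,\ol{\Phi_a}(\sigma^ny)$. By \eqref{newgibbs}, the last factor is at least a constant $\eta>0$. Therefore
\[
\sup_{n\ge1}\var_{n+k}S_n\psi\le\eta^{-1}\sup_a\var_k\ol{\Phi_a}\longrightarrow0\qquad(k\to\infty).
\]

Suppose now that $\varphi$ is H\"older. For each of the finitely many letters $b$ of $Y$, the function $F_b$ is H\"older, and so is $\ol{F_b}$ by Lemma \ref{limit}(2). Thus $e^{\psi(y)}=\ol{F_{y_0}}(\sigma y)$ is H\"older. It is bounded away from zero, so $\psi$ is H\"older.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $\varphi=\log g$. For a word $u$ of length $n$,
\[
\mu[u]=\int L_\varphi^n1_{[u]}\,d\mu=\int_{\{x:\ ux\in X\}}e^{S_n\varphi(ux)}\,d\mu(x).
\]
The domain of integration contains a one-letter cylinder. Each such cylinder $[s]$ has positive measure, because $L_\varphi^m1_{[s]}>0$ when $A^m>0$. The Bowen property now gives \eqref{gibbs} with $P=0$, so everything above applies. It remains to show that $e^\psi$ is a $g$-function and that $\bar\mu$ is a $g$-measure for it.

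Each set $\sigma^{-m}(x)$ is a union of sets $T_m(z)$, so $L_\varphi^mE_mf=L_\varphi^mf$. Integrating and letting $m\to\infty$ gives
\begin{equation}\label{mean}
\int\bar f\,d\bar\mu=\int f\,d\mu\qquad(f\in C(X)).
\end{equation}
Let $h\in C(Y)$. On the fiber over $y$ we have $L_\varphi(h\circ\pi)=\sum_bh(by)F_b$, where $b$ runs over the letters with $by\in Y$. Since $\ol{F_b}(y)=e^{\psi(by)}$, it follows that $\ol{L_\varphi(h\circ\pi)}=L_\psi h$. Taking $h=1$ gives $L_\psi1=1$, and \eqref{mean} gives
\[
\int L_\psi h\,d\bar\mu=\int L_\varphi(h\circ\pi)\,d\mu=\int h\,d\bar\mu.\qedhere
\]
\end{proof}

\section{Final remarks}

\begin{enumerate}
\item
If $Y$ is a single point, then $E_nf=(L_\varphi^nf/L_\varphi^n1)\circ\sigma^n$, and Lemma \ref{limit}(1) says that these quotients converge uniformly to a constant. For Bowen potentials this is due to Walters \cite{Walters}. The lemma is a version of that result relative to a factor map.

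\item
Our potential is the same as the one in \cite{Pir19}. Let $\nu$ be a probability measure with $L_\varphi^*\nu=\nu$, and put $\bar\nu=\pi_*\nu$. The proof of \eqref{mean} applies to $\nu$, and gives $\bar\nu[y_0\cdots y_m]=\int_{[y_1\cdots y_m]}\ol{F_{y_0}}\,d\bar\nu$. Since $\ol{F_{y_0}}$ is continuous, $\bar\nu[y_0\cdots y_m]/\bar\nu[y_1\cdots y_m]$ converges to $e^{\psi(y)}$. This limit is the definition used there.

\item
The compactness argument in the Walters case gives no explicit modulus for $\psi$, and we have not tried to optimize the H\"older exponent. For continuity rates under various hypotheses see \cite{PK}, \cite{Kempton}, \cite{Verbitskiy} and \cite{Pir18}.
\end{enumerate}

\end{document}
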